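\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of long range scattering]
{A short proof of long range scattering for Schr\"odinger equations
with critical homogeneous nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

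\begin{abstract}
We give a short proof of the theorem of Masaki and Miyazaki on the final state
problem for the Schr\"odinger equation with a general homogeneous nonlinearity of
critical degree in dimensions one and two.
The nonlinearity is not expanded in a Fourier series.
Its whole non-resonant part is removed by one correction term, which comes from an
ordinary differential equation on the circle, and the error is bounded pointwise by
the chain rule.
The argument needs only Lipschitz continuity in place of a summability condition on
the Fourier coefficients, and it gives a wider range of decay rates.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the final state problem for
\begin{equation}\label{eq:NLS}\tag{NLS}
	i\pa_t u+\Delta u=F(u),\qquad (t,x)\in\R^{1+d},\quad d=1,2,
\end{equation}
where $u$ is complex valued and $F:\C\to\C$ has the homogeneity
\begin{equation}\label{eq:hom}
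	F(\lambda z)=\lambda^{1+\frac2d}F(z),\qquad \lambda>0,\quad z\in\C.
\end{equation}
Masaki and Miyazaki \cite{MM} constructed modified wave operators for a large class
of such $F$. The purpose of this paper is to obtain their theorem by an elementary
computation.

The degree $1+2/d$ is critical for scattering.
For $F(u)=\mu|u|^{2/d}u$ with $\mu\in\R\setminus\{0\}$, nontrivial solutions are not
asymptotically free \cite{St,B}. Ozawa \cite{Oz} and Ginibre and Ozawa \cite{GO}
found solutions that approach a free wave with a logarithmic phase correction.
Polynomial terms without gauge invariance, such as $u^3$ for $d=1$ and
$\overline{u}^2$ for $d=2$, do not contribute to that correction if the final data
are small near frequency zero.
This was proved in \cite{MTT,ShT} by adding a second term to the asymptotic profile,
and in \cite{HNST,HWN}, for rougher data, by integrating by parts in the Duhamel
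integral.

To treat nonlinearities like $|\Re u|\Re u$ in two dimensions, Masaki and Miyazaki
associate with $F$ the periodic function and the coefficients
\[
	g(\theta)=F(e^{i\theta}),\qquad
	g_n=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-in\theta}\,d\theta,
\]
and separate a resonant part from a non-resonant part $\mN$:
\begin{equation}\label{eq:decomp}
	F(z)=g_1|z|^{\frac2d}z+\mN(z).
\end{equation}
They expand $\mN$ into the modes $g_n|z|^{1+2/d-n}z^n$ and integrate by parts in each
mode. Most of their work goes into making the result summable. It involves a
factorization of the propagator for each $n$, a frequency cutoff depending on $t$ and
$n$, and fractional Sobolev estimates with controlled growth in $n$.
The same scheme is used by Masaki, Miyazaki and Uriya \cite{MMU} for $d=3$, and by
Kawamoto and Miyazaki \cite{KM}, who allow a time-decaying harmonic potential and
improve both the class of data and the rate for $d=2$.
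For the gauge-invariant power, Shen and Wu \cite{SW} have recently removed the
smallness of the data. We do not address rougher or large data here.

We keep $\mN$ in one piece, so that only $g_0$ and $g_1$ enter the hypothesis.

\begin{assumption}\label{asmp}
The function $F$ satisfies \eqref{eq:hom}, $g$ is Lipschitz continuous, $g_0=0$, and
$g_1\in\R$.
\end{assumption}

\subsection{Main result}
Let $\norm{g}_{\Lip}$ be the Lipschitz constant of $g$, and put $X_1=L^\infty(\R)$ and
$X_2=L^4(\R^2)$. We write $u_+\in H^{0,d}$ if $(1+|x|)^du_+\in L^2(\R^d)$.
Equivalently, the Fourier transform $\widehat{u_+}$ belongs to $H^d$; in particular it
is bounded and continuous. The asymptotic profile is
\begin{equation}\label{eq:up}
	u_p(t,x)=(2it)^{-\frac d2}e^{i\frac{|x|^2}{4t}}\,
	\widehat{u_+}\Bigl(\frac x{2t}\Bigr)
	\exp\Bigl(-i\frac{g_1}2
	\Bigl|\widehat{u_+}\Bigl(\frac x{2t}\Bigr)\Bigr|^{\frac2d}\log t\Bigr).
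\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{asmp} there is $\eps_0=\eps_0(\norm{g}_{\Lip})>0$ with the
following property. Let $d/4<b<d/2$, and let $u_+\in H^{0,d}$ satisfy
$\widehat{u_+}(0)=0$ and $\norm{\widehat{u_+}}_{L^\infty}<\eps_0$.
Then, for some $T\ge2$, \eqref{eq:NLS} has exactly one solution
$u\in C([T,\infty);L^2(\R^d))$ with
\begin{equation}\label{eq:main}
	\sup_{t\ge T}t^b\norm{u(t)-u_p(t)}_{L^2}
	+\sup_{t\ge T}t^b\Bigl(\int_t^\infty\norm{u(\tau)-u_p(\tau)}_{X_d}^4\,d\tau
	\Bigr)^{\frac14}<\infty.
\end{equation}
\end{theorem}

Solutions are understood in the sense of distributions. In the class \eqref{eq:main}
we have $F(u)\in L^1_{\mathrm{loc}}([T,\infty);L^2)$ by Lemma \ref{lem:nl} below, so
this is equivalent to Duhamel's formula.

\begin{remark}
The hypotheses of \cite[Theorem 1.2]{MM} imply ours. There one assumes $g_0=0$,
$g_1\in\R$, $\sum_n|n|^{1+\eta}|g_n|<\infty$, and
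$u_+\in H^{0,d}\cap\dot H^{-\delta}$, where $0<\delta-d/2<\min(1/2,2\eta)$.
The rate is $b\in(d/4,\gamma)$, with $\gamma=\delta/2$ for $d=1$ and
$\gamma=(\delta+2)/6$ for $d=2$.
The summability makes $g$ a $C^1$ function, and $\gamma<d/2$.
Finally, $\widehat{u_+}$ is continuous and $|\xi|^{-\delta}\widehat{u_+}\in L^2$ with
$\delta>d/2$, which forces $\widehat{u_+}(0)=0$.
\end{remark}

\begin{remark}
In the December 2016 version of \cite{MM}, the phase in \eqref{eq:up} is printed with
$g_1$ instead of $g_1/2$. This is a slip of normalization: the constant $g_1$ belongs
to the operator $i\pa_t+\frac12\Delta$, whereas here
$|u_p|^{2/d}=(2t)^{-1}|\widehat{u_+}(x/2t)|^{2/d}$.
Appendix \ref{sec:A}, which is not needed for the theorem, shows that the correction
is necessary.
\end{remark}

\begin{remark}
For $F(u)=|u|^{2/d}(|\Re u|-|\Im u|)$ we have $g(\theta)=|\cos\theta|-|\sin\theta|$
and $g_0=g_1=0$. Theorem \ref{thm:main} applies, although $g\notin C^1$ and so the
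summability condition fails.
\end{remark}

Section \ref{sec:outline} reduces the theorem to the existence of an approximate
solution (Proposition \ref{prop:app}) and explains where the ingredients come from.
We prepare them in Section \ref{sec:key} and construct the approximate solution in
Section \ref{sec:app}. Section \ref{sec:main} contains the fixed point argument.

\section{Outline of the proof}\label{sec:outline}

Throughout, $F$ satisfies Assumption \ref{asmp}, $d/4<b<d/2$, $u_+\in H^{0,d}$,
$\widehat{u_+}(0)=0$, and $t,T\ge2$. We set
\[
	\mL=i\pa_t+\Delta,\qquad L=\norm{g}_{\Lip},\qquad
	M=\norm{\widehat{u_+}}_{L^\infty}.
\]
Smallness of $M$ is used only in Section \ref{sec:main}.
The letter $C$ denotes absolute constants, while the constants in $\lesssim$ and
$O(\cdot)$ may depend on $F$, $u_+$ and $b$. For an interval $I$ let
$\norm{v}_{S(I)}=\norm{v}_{L^\infty(I;L^2)}+\norm{v}_{L^4(I;X_d)}$, and define
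\[
	\norm{v}_{Y_T}=\sup_{t\ge T}t^b\norm{v}_{S([t,\infty))},\qquad
	\norm{f}_{N_T}=\sup_{t\ge T}t^b\norm{f}_{L^1(t,\infty;L^2)}.
\]
Let $Y_T$ be the Banach space of those $v\in C([T,\infty);L^2)$ for which
$\norm{v}_{Y_T}<\infty$. Then \eqref{eq:main} says that $u-u_p\in Y_T$.

Put $\Gamma f(t)=i\int_t^\infty e^{i(t-\tau)\Delta}f(\tau)\,d\tau$, so that
$\mL\Gamma f=f$. The Strichartz estimate
$\norm{e^{it\Delta}\phi}_{S(\R)}\le C\norm{\phi}_{L^2}$ (see
\cite[Theorem 2.3.3]{Caz}) and Minkowski's inequality give
\begin{equation}\label{eq:Str}
	\norm{\Gamma f}_{S([t,\infty))}\le C\norm{f}_{L^1(t,\infty;L^2)},
	\qquad\text{hence}\qquad \norm{\Gamma f}_{Y_T}\le C\norm{f}_{N_T}.
\end{equation}

The theorem rests on two statements. The first is standard
(cf.\ \cite{HNST,IT,MM}).

\begin{lemma}\label{lem:nl}
Let $\norm{v_1}_{Y_T},\norm{v_2}_{Y_T}\le R$ and $f=F(u_p+v_1)-F(u_p+v_2)$.
For every interval $I=[t,t']\subset[T,\infty)$,
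\begin{equation}\label{eq:nl1}
	\norm{f}_{L^1(I;L^2)}\le CL\bigl(M^{\frac2d}|I|t^{-1}
	+R^{\frac2d}|I|^{\frac12}t^{-\frac{2b}d}\bigr)\norm{v_1-v_2}_{S(I)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:nl2}
	\norm{f}_{N_T}\le CL\bigl(M^{\frac2d}
	+R^{\frac2d}T^{\frac12-\frac{2b}d}\bigr)\norm{v_1-v_2}_{Y_T}.
\end{equation}
\end{lemma}

The second takes the place of all the estimates of oscillatory integrals in \cite{MM}.

\begin{proposition}\label{prop:app}
There is $u_a\in C([2,\infty);L^2)$ such that $u_a-u_p\in Y_2$ and
$E:=\mL u_a-F(u_p)$ satisfies $\norm{E(t)}_{L^2}\lesssim t^{-1-b}$.
\end{proposition}

To find $u_a$, we treat the phase $s=|x|^2/4t$ and the ray $y=x/2t$ as independent
variables. Suppose that
\begin{equation}\label{eq:ansatz}
	u_a(t,x)=(2t)^{-\frac d2}\,W\Bigl(t,\frac{|x|^2}{4t},\frac x{2t}\Bigr).
\end{equation}
In terms of $W(t,s,y)$, the operator $t\pa_t$ becomes
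$t\pa_t-s\pa_s-y\cdot\nabla_y-\frac d2$, and $\nabla_x$ becomes
$y\pa_s+\frac1{2t}\nabla_y$. Thus $t\Delta_x$ becomes
$(t|y|^2\pa_s+y\cdot\nabla_y+\frac d2)\pa_s+\frac1{4t}\Delta_y$.
Since $t|y|^2=s$ at the point of evaluation, we get
$t\mL u_a=(2t)^{-d/2}\mA W$, where
\begin{equation}\label{eq:A}
	\mA=it\pa_t+\Bigl(s\pa_s+y\cdot\nabla_y+\frac d2\Bigr)(\pa_s-i)
	+\frac1{4t}\Delta_y.
\end{equation}

The main term of $W$ will be of the form $Z=e^{is}w(t,y)$. It is annihilated by
$\pa_s-i$, and $it\pa_tZ$ produces the resonant part of $F$.
For large $s$ the leading term of $\mA$ is $s\pa_s(\pa_s-i)$. We therefore produce the
non-resonant part by adding $Q(Z)/(1+s)$, where $Q$ is obtained by inverting
$\pa_s(\pa_s-i)$ on the circle. This inversion gains two derivatives, which is exactly
what is needed to apply $\mA$.

Several ingredients are borrowed. The splitting \eqref{eq:decomp} is that of \cite{MM}.
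Second correction terms were used in \cite{MTT,ShT} for polynomial $F$, and, in the form
of a Fourier series, by Masaki and Segata \cite{MS} for the Klein--Gordon equation.
Up to normalization and the modes $n=0,1$, our $Q$ is the homogeneous function with
coefficients $g_n/(n(1-n))$, which occurs in a remark in \cite[Section 1.1]{MMU} on the
second asymptotic profile of a solution already constructed.
The weight $1/(1+s)$ is a counterpart of the factor $(1+ict|\xi|^2)^{-1}$ in the
integration by parts of \cite{HNST,HWN,MM}.
An independent phase variable is a standard device of geometric optics; see \cite{Car}
for the link between that subject and long range scattering.
Time-dependent smoothing is used in \cite{HWN,IT}, and appears in \cite{SW} in the heat
kernel form adopted below.
Our contribution is the observation that, with \eqref{eq:A} and with $Q$ in closed form,
these ingredients reduce the non-resonant estimate to a pointwise computation.

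\section{Key estimates}\label{sec:key}

\subsection{Estimates on the nonlinearity}

\begin{proof}[Proof of Lemma \ref{lem:nl}]
Since $g_0=0$, we have $|g|\le\pi L$. Let $z_j=r_je^{i\theta_j}$ with $r_2\le r_1$ and
$|\theta_1-\theta_2|\le\pi$. Both $r_1-r_2$ and $r_2|\theta_1-\theta_2|$ are at most
$C|z_1-z_2|$, so
\begin{equation}\label{eq:lip}
\begin{aligned}
	|F(z_1)-F(z_2)|
	&\le\pi L\bigl(r_1^{1+\frac2d}-r_2^{1+\frac2d}\bigr)
	+Lr_2^{1+\frac2d}|\theta_1-\theta_2|\\
	&\le CL\bigl(|z_1|^{\frac2d}+|z_2|^{\frac2d}\bigr)|z_1-z_2|.
\end{aligned}
\end{equation}
Hence $|f|\le CL(M^{2/d}t^{-1}+|v_1|^{2/d}+|v_2|^{2/d})|v_1-v_2|$ on $I\times\R^d$.
H\"older's inequality in $x$ bounds $\norm{|v_j|^{2/d}v}_{L^2}$ by
$\norm{v_j}_{L^\infty}^2\norm{v}_{L^2}$ if $d=1$, and by
$\norm{v_j}_{L^4}\norm{v}_{L^4}$ if $d=2$. In both cases
\[
	\norm{|v_j|^{\frac2d}v}_{L^1(I;L^2)}
	\le|I|^{\frac12}\norm{v_j}_{S(I)}^{\frac2d}\norm{v}_{S(I)}.
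\]
As $\norm{v_j}_{S(I)}\le Rt^{-b}$, this proves \eqref{eq:nl1}.
To get \eqref{eq:nl2}, sum \eqref{eq:nl1} over the intervals $[2^kt,2^{k+1}t]$,
$k\ge0$, using $\frac12-\frac{2b}d<0$ and $\sum_k2^{-kb}\le\sum_k2^{-k/4}$.
\end{proof}

Next we construct the correction. Below, $D$ denotes the real derivative on $\C=\R^2$.

\begin{lemma}\label{lem:Q}
There is $Q\in C^1(\C)\cap C^2(\C\setminus\{0\})$ such that
\begin{gather}
	\pa_s(\pa_s-i)\,Q(e^{is}z)=\tfrac12\mN(e^{is}z)
	\qquad(s\in\R,\ z\in\C),\label{eq:Q1}\\
	|D^jQ(z)|\lesssim|z|^{2-j}\qquad(j=0,1,2,\ \ 0<|z|\le M).\label{eq:Q2}
\end{gather}
\end{lemma}

\begin{proof}
Let $h(\theta)=\frac12\mN(e^{i\theta})=\frac12(g(\theta)-g_1e^{i\theta})$ and
\[
	q(\theta)=i\int_0^\theta\bigl(1-e^{i(\theta-\theta')}\bigr)h(\theta')\,d\theta'.
\]
Then $q\in C^2(\R)$ and $q''-iq'=h$. By $g_0=0$ and the definition of $g_1$, both
$h(\theta)$ and $e^{-i\theta}h(\theta)$ have mean zero, so $q$ is $2\pi$-periodic.
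Set $Q(re^{i\theta})=r^{1+2/d}q(\theta)$. The equation for $q$ gives \eqref{eq:Q1}.
The remaining claims hold because $D^jQ$ is continuous away from $0$ and homogeneous of
degree $1+\frac2d-j\ge2-j$.
\end{proof}

The phase correction is described by the map
\[
	P_t(z)=z\exp\bigl(-i\tfrac{g_1}2|z|^{\frac2d}\log t\bigr),
\]
which also belongs to $C^1(\C)\cap C^2(\C\setminus\{0\})$.
Let $0<|z|\le M$ and $j=1,2$. Since $g_1$ is real and
$|D^j(|z|^{2/d})|\lesssim|z|^{1-j}$, we have
\begin{equation}\label{eq:P}
	|P_t(z)|=|z|,\quad
	it\pa_tP_t(z)=\tfrac{g_1}2|z|^{\frac2d}P_t(z),\quad
	|D^jP_t(z)|\lesssim(\log t)^j.
\end{equation}

\subsection{Time-dependent regularization of the data}
Put
\[
	\varphi=i^{-\frac d2}\,\widehat{u_+},\qquad \psi(t)=e^{\Delta/t}\varphi,
\]
regarded as functions of $y$. The function $\psi$ is smooth, $|\psi|\le M$, and
$t\pa_t\psi=-t^{-1}\Delta\psi$. All our errors will be bounded pointwise by
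\[
	\sigma=\frac{|\psi|^2}{1+t|y|^2}+|\psi-\varphi|\log t
	\quad\text{or}\quad
	\rho=\sigma+\frac{(\log t)^2}t\bigl(|\Delta\psi|+|\nabla\psi|^2\bigr).
\]

\begin{lemma}\label{lem:rho}
We have $\norm{\rho(t)}_{L^2}\lesssim t^{-b}$ and
$\norm{\sigma(t)}_{X_d}\lesssim t^{\frac14-b}$.
\end{lemma}

\begin{proof}
We use the Sobolev embedding $H^d(\R^d)\subset C^{0,1/2}(\R^d)$ and the
Gagliardo--Nirenberg inequalities \cite{Ni}
\[
	\norm{f}_{X_d}^2\le C\norm{f}_{L^2}\norm{\nabla f}_{L^2},\qquad
	\norm{\nabla f}_{L^4}^2\le C\norm{f}_{L^\infty}\norm{\Delta f}_{L^2},
\]
valid for $f\in H^1$ and $f\in H^2$, respectively.
For $a>0$ and $0\le\kappa\le1$ we have $1-e^{-a}\le a^\kappa$ and
$e^{-a}\le a^{-\kappa}$. Since $\varphi\in H^d$, Plancherel's theorem gives
\[
	\norm{\nabla^k(\psi-\varphi)}_{L^2}\lesssim t^{\frac{k-d}2}\quad(k=0,1),\qquad
	\norm{\Delta\psi}_{L^2}\lesssim t^{1-\frac d2}.
\]
It follows that $\norm{\psi-\varphi}_{X_d}\lesssim t^{1/4-d/2}$ and
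$\norm{|\nabla\psi|^2}_{L^2}\lesssim t^{1-d/2}$.
Because $b<d/2$, these bounds absorb the logarithms and settle every term except the
first term of $\sigma$. In that term we may replace $\psi$ by $\varphi$, since
$|\psi|^2\le|\varphi|^2+2M|\psi-\varphi|$.

From $\varphi(0)=0$ and $\varphi\in C^{0,1/2}$ we get $|\varphi(y)|^2\lesssim|y|$.
Thus, for $0\le\beta\le1$,
\[
	\frac{|\varphi|^2}{1+t|y|^2}\le\frac{|\varphi|^2}{(t|y|^2)^{\beta}}
	\lesssim t^{-\beta}\bigl(|y|^{1-2\beta}\mathbf 1_{\{|y|\le1\}}+|\varphi|\bigr).
\]
Again because $b<d/2$, the function in parentheses lies in $L^2$ for $\beta=b$, and in
$X_d$ for $\beta=b-\frac14$.
\end{proof}

\section{Proof of Proposition \ref{prop:app}}\label{sec:app}

If $u_+=0$, take $u_a=0$. Otherwise define $u_a$ by \eqref{eq:ansatz} with
\[
	W=Z+\chi\,Q(Z),\qquad Z=e^{is}P_t(\psi(t,y)),\qquad \chi=\frac1{1+s}.
\]
Note that $u_p$ is given by \eqref{eq:ansatz} with $Z_0=e^{is}P_t(\varphi(y))$ in place
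of $W$.

We first dispose of regularity. The functions $u_a$ and $u_p$ are continuous in $(t,x)$
and dominated by a multiple of $t^{-d/2}(|\psi|+|\varphi|)(t,x/2t)$, which belongs to
$C([2,\infty);L^2)$. Hence they belong to that space too.
Since $DQ$ and $DP_t$ are locally Lipschitz, $u_a$ is $C^1$ and $\nabla_xu_a$ is locally
Lipschitz. So the distribution $\mL u_a$ is a function, which can be computed pointwise
almost everywhere. As $\psi(t,\cdot)$ is real analytic and not identically zero, it
suffices to compute where $\psi\ne0$, and there the classical chain rule applies.

In what follows $\nabla$ and $\Delta$ act on $y$, and we put $s=t|y|^2$ after
differentiating. By \eqref{eq:P}, the relation $t\pa_t\psi=-t^{-1}\Delta\psi$ and the
definition of $\rho$,
\begin{equation}\label{eq:Z}
	\chi|Z|^2+\frac{|\nabla Z|^2+|\Delta Z|}t\lesssim\rho,\qquad
	it\pa_tZ=\frac{g_1}2|Z|^{\frac2d}Z+O(\rho).
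\end{equation}
Since $(\pa_s-i)Z=0$, we obtain
\begin{equation}\label{eq:res}
	\mA Z=\frac{g_1}2|Z|^{\frac2d}Z+O(\rho).
\end{equation}

Now we apply the terms of \eqref{eq:A} to $V=\chi Q(Z)$. We use \eqref{eq:Q2} together
with $|Z|\le M$, $\pa_sZ=iZ$ and $(1+s)|\chi'|+s|\chi''|\le3\chi$. This yields
\begin{align*}
	|t\pa_tV|&\lesssim\chi|Z|\,|t\pa_tZ|\lesssim\chi|Z|^2+\rho,\\
	t^{-1}|\Delta V|&\lesssim t^{-1}\bigl(|\nabla Z|^2+|\Delta Z|\bigr),\\
	\bigl|(y\cdot\nabla+\tfrac d2)(\pa_s-i)V\bigr|
	&\lesssim\chi|y|\,|Z|\,|\nabla Z|+\chi|Z|^2,\\
	\bigl|s\pa_s(\pa_s-i)V-s\chi\,\pa_s(\pa_s-i)Q(Z)\bigr|&\lesssim\chi|Z|^2.
\end{align*}
All four right-hand sides are $O(\rho)$ by \eqref{eq:Z}. For the third, observe that
$t|y|^2\chi\le1$, so that
\[
	2\chi|y|\,|Z|\,|\nabla Z|\le t|y|^2\chi^2|Z|^2+t^{-1}|\nabla Z|^2\lesssim\rho.
\]
By \eqref{eq:Q1}, $s\chi=1-\chi$ and $|\mN(Z)|\lesssim|Z|^2$, we conclude that
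\begin{equation}\label{eq:nonres}
	\mA V=\tfrac12(1-\chi)\mN(Z)+O(\rho)=\tfrac12\mN(Z)+O(\rho).
\end{equation}

The sum of \eqref{eq:res} and \eqref{eq:nonres} is $\mA W=\frac12F(Z)+O(\rho)$.
Moreover, $|Z-Z_0|\lesssim|\psi-\varphi|\log t$ by \eqref{eq:P}.
With \eqref{eq:lip} and \eqref{eq:Q2}, this gives
\[
	|\mA W-\tfrac12F(Z_0)|\lesssim\rho,\qquad |W-Z_0|\lesssim\sigma.
\]
By homogeneity $tF(u_p)=(2t)^{-d/2}\cdot\frac12F(Z_0)$. In the original variables we
therefore have
\[
	|E|\lesssim t^{-1-\frac d2}\rho\Bigl(t,\frac x{2t}\Bigr),\qquad
	|u_a-u_p|\lesssim t^{-\frac d2}\sigma\Bigl(t,\frac x{2t}\Bigr).
\]
Lemma \ref{lem:rho}, the inequality $\sigma\le\rho$ and a change of variables show that
\begin{gather*}
	t\norm{E(t)}_{L^2}+\norm{u_a(t)-u_p(t)}_{L^2}
	\lesssim\norm{\rho(t)}_{L^2}\lesssim t^{-b},\\
	\norm{u_a(t)-u_p(t)}_{X_d}\lesssim t^{-\frac12}\norm{\sigma(t)}_{X_d}
	\lesssim t^{-\frac14-b}.
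\end{gather*}
Integrating the fourth power of the last bound, we get $u_a-u_p\in Y_2$. \qed

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:app} and \eqref{eq:Str}, the function $v_0=u_a-u_p-\Gamma E$
lies in $Y_2$. By \eqref{eq:Str} and \eqref{eq:nl2}, the formula
\[
	\Phi(v)=v_0+\Gamma\bigl(F(u_p+v)-F(u_p)\bigr)
\]
defines a map $Y_T\to Y_T$. Its Lipschitz constant on the closed ball of radius $R$ is
at most
\begin{equation}\label{eq:contr}
	C_0L\bigl(M^{\frac2d}+R^{\frac2d}T^{\frac12-\frac{2b}d}\bigr),
\end{equation}
where $C_0$ is an absolute constant. Choose $\eps_0$ with $C_0L\eps_0^{2/d}\le\frac14$
and let $M<\eps_0$. Since $b>d/4$, for each $R$ the number \eqref{eq:contr} is at most
$\frac12$ once $T$ is large.

By construction, $\mL(u_p+\Phi(v))=F(u_p+v)$. So $u_p+v$ solves \eqref{eq:NLS} if $v$ is
a fixed point. Conversely, if $v\in Y_T$ and $u_p+v$ solves \eqref{eq:NLS}, then
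$v-\Phi(v)\in Y_T$ solves the free equation. Its $L^2$ norm is constant and tends to
zero, so $v=\Phi(v)$. It remains to show that $\Phi$ has exactly one fixed point.

\emph{Existence.} Take $R=2\norm{v_0}_{Y_2}$ and $T$ so large that \eqref{eq:contr} is
at most $\frac12$. Since $\Phi(0)=v_0$, the map $\Phi$ is a contraction of the closed
ball of radius $R$ in $Y_T$ into itself.

\emph{Uniqueness.} Let $v_1,v_2\in Y_T$ be fixed points, of any size. Their restrictions
are fixed points in $Y_{T'}$ for all $T'\ge T$, with no larger norms. By
\eqref{eq:contr}, they agree on $[T',\infty)$ for large $T'$.
Let $t_*\ge T$ be minimal with $v_1=v_2$ on $[t_*,\infty)$, and suppose that $t_*>T$.
On a sufficiently short interval $I=[t,t_*]$, \eqref{eq:Str} and \eqref{eq:nl1} give
\[
	\norm{v_1-v_2}_{S(I)}\le C\norm{F(u_p+v_1)-F(u_p+v_2)}_{L^1(I;L^2)}
	\le\tfrac12\norm{v_1-v_2}_{S(I)}.
\]
Then $v_1=v_2$ on $I$, contrary to the choice of $t_*$. Hence $t_*=T$.
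\end{proof}

\appendix
\section{The constant in the phase}\label{sec:A}

Let $\tilde u_p$ be the profile \eqref{eq:up} with $g_1$ in place of $g_1/2$.

\begin{lemma}
If $g_1\ne0$ and $u_+\ne0$, then no solution $u$ of \eqref{eq:NLS} satisfies
$u-\tilde u_p\in Y_T$.
\end{lemma}

\begin{proof}
The function $\tilde u_p$ is the profile \eqref{eq:up} of the nonlinearity
$F(z)+g_1|z|^{2/d}z$. Let $\tilde u_a$ be the corresponding function from Proposition
\ref{prop:app}. It is bounded in $L^2$, and
$\norm{\mL\tilde u_a(t)}_{L^2}\lesssim t^{-1}$.
Suppose that $u$ exists, and put $v=\tilde u_a-u\in Y_T$.
The proof of Lemma \ref{lem:nl} uses only the modulus of the profile, so
$F(u)-F(\tilde u_p)\in L^1(T,\infty;L^2)$. Consequently
$\mL v-g_1|\tilde u_p|^{2/d}\tilde u_p\in L^1(T,\infty;L^2)$.
For the inner product of $L^2$ we then find
\[
	i\frac d{dt}(v,\tilde u_a)=(\mL v,\tilde u_a)-(v,\mL\tilde u_a)
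	=\frac{g_1}{2t}\int_{\R^d}|\widehat{u_+}|^{2+\frac2d}\,dy+r(t)
\]
with $r\in L^1(T,\infty)$. This contradicts the boundedness of $(v,\tilde u_a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~E. Barab, \emph{Nonexistence of asymptotically free solutions for a
nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem{Car} R. Carles, \emph{Geometric optics and long range scattering for
one-dimensional nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{220}
(2001), 41--67.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture
Notes in Mathematics, vol.~10, Amer. Math. Soc., 2003.

\bibitem{GO} J. Ginibre and T. Ozawa, \emph{Long range scattering for nonlinear
Schr\"odinger and Hartree equations in space dimension $n\ge2$}, Comm. Math. Phys.
\textbf{151} (1993), 619--645.

\bibitem{HNST} N. Hayashi, P.~I. Naumkin, A. Shimomura, and S. Tonegawa, \emph{Modified
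wave operators for nonlinear Schr\"odinger equations in one and two dimensions},
Electron. J. Differential Equations (2004), No.~62, 16~pp.

\bibitem{HWN} N. Hayashi, H. Wang, and P.~I. Naumkin, \emph{Modified wave operators for
nonlinear Schr\"odinger equations in lower order Sobolev spaces}, J. Hyperbolic Differ.
Equ. \textbf{8} (2011), 759--775.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear
Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity \textbf{28} (2015),
2661--2675.

\bibitem{KM} M. Kawamoto and H. Miyazaki, \emph{Long-range scattering for a critical
homogeneous type nonlinear Schr\"odinger equation with time-decaying harmonic
potentials}, arXiv:2206.08168.

\bibitem{MM} S. Masaki and H. Miyazaki, \emph{Long range scattering for nonlinear
Schr\"odinger equations with critical homogeneous nonlinearity}, SIAM J. Math. Anal.
\textbf{50} (2018), 3251--3270. Cited from arXiv:1612.04524 (December 2016).

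\bibitem{MMU} S. Masaki, H. Miyazaki, and K. Uriya, \emph{Long-range scattering for
nonlinear Schr\"odinger equations with critical homogeneous nonlinearity in three space
dimensions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7925--7947; arXiv:1706.03491.

\bibitem{MS} S. Masaki and J. Segata, \emph{Modified scattering for the quadratic
nonlinear Klein--Gordon equation in two dimensions}, arXiv:1612.00109.

\bibitem{MTT} K. Moriyama, S. Tonegawa, and Y. Tsutsumi, \emph{Wave operators for the
nonlinear Schr\"odinger equation with a nonlinearity of low degree in one or two space
dimensions}, Commun. Contemp. Math. \textbf{5} (2003), 983--996.

\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann.
Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations
in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

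\bibitem{SW} J. Shen and Y. Wu, \emph{Modified wave operators for the critical
long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.

\bibitem{ShT} A. Shimomura and S. Tonegawa, \emph{Long-range scattering for nonlinear
Schr\"odinger equations in one and two space dimensions}, Differential Integral
Equations \textbf{17} (2004), 127--150.

\bibitem{St} W. Strauss, \emph{Nonlinear scattering theory}, in: Scattering theory in
mathematical physics, Reidel, Dordrecht, 1974, 53--78.

\end{thebibliography}
\end{document}
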